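\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\Zs}{\mathscr{Z}}
\newcommand{\Ld}{\mathbf{L}}
\newcommand{\Rd}{\mathbf{R}}
\newcommand{\Dd}{\mathbf{D}}
\newcommand{\Kd}{\mathbf{K}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
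\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[McKay correspondence for Landau-Ginzburg models]{A short proof of the McKay correspondence for Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the McKay correspondence for Landau-Ginzburg models, due to A.~Quintero V\'elez. The McKay equivalence is derived from an adjoint pair of functors between abelian categories. We express the fact that it is an equivalence, following D.~Quillen, as a condition on chain maps, and observe that the corresponding condition for the zero fibers of a superpotential is a special case of it.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to prove the McKay correspondence for Landau-Ginzburg models using only projective and injective resolutions. We first recall what the correspondence says.

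Let $G\subset\SL(n,\Cx)$ be a finite group acting on $M=\Cx^n$, and let $Y$ be a crepant resolution of $M/G$. The derived McKay correspondence predicts an equivalence $\Dd(Y)\cong\Dd^G(M)$ between the bounded derived categories of coherent sheaves on $Y$ and of equivariant coherent sheaves on $M$. When $Y$ is the Hilbert scheme of $G$-clusters, this was established by Kapranov and Vasserot \cite{KV00} for $n=2$ and by Bridgeland, King and Reid \cite{BKR01} for $n=3$.

An invariant polynomial $f$ makes $M$ into a Landau-Ginzburg orbifold, and it induces a superpotential $g$ on $Y$. Following Orlov \cite{Or04}, the D-branes of these two models are the objects of the categories of singularities of the fibers $M_0=f^{-1}(0)$ and $Y_0=g^{-1}(0)$. Quintero V\'elez \cite{QV09} proved that, whenever the universal $G$-cluster gives a McKay equivalence, its restriction to the fibers gives equivalences
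$$
\Dd(Y_0)\cong\Dd^G(M_0)\qquad\text{and}\qquad\Dd_{\Sg}(Y_0)\cong\Dd^G_{\Sg}(M_0).
$$
This is Theorem~\ref{main} below. A fully faithful functor between the categories of singularities had been found earlier by Mehrotra \cite{Me05}.

Several proofs are available. The original one adapts a method of Chen \cite{Ch02}: the kernels of both Fourier-Mukai functors are restricted to the fibers and compared by base change and duality for non-proper maps. Baranovsky and Pecharich \cite{BP10} extended this method to arbitrary kernels on smooth Deligne-Mumford stacks; see also \cite{Ku06,GL26} for base change of Fourier-Mukai equivalences and \cite{Hi17} for factorization categories. Ionov \cite{Io22} treats matrix factorizations by means of orbifold equivalence, when both superpotentials have isolated singularities. The argument closest to ours comes from tilting theory. One shows that the tautological bundle is tilting, that its restriction to $Y_0$ is again a generator without higher self-extensions, and that the restriction has the expected endomorphism algebra. One then applies the tilting theorem \cite[Theorem~7.6]{HV07} on $Y_0$, and Orlov's intrinsic description of perfect complexes \cite{Or06}. For arguments of this kind see \cite{Ka15,Bo19,OT19}.

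The proof given here needs no tilting theorem, no generation statement, no computation of endomorphisms and no base change for kernels. The McKay functors are derived from an adjoint pair $T,U$ between modules and sheaves. They are equivalences exactly when, for suitable complexes $P$ and $I$,
\begin{center}
\emph{a chain map $TP\to I$ is a quasi-isomorphism if and only if\\ its adjoint $P\to UI$ is a quasi-isomorphism.}
\end{center}
Modules and sheaves on the fibers are just those annihilated by the superpotential, and resolutions on the fibers turn out to be suitable complexes on the total spaces. So the displayed statement for $Y$ and $M$ contains the one for $Y_0$ and $M_0$. Grothendieck duality is used only to rewrite the definitions of \cite{QV09} in terms of $T$ and $U$.

Neither of our two general lemmas is new. Lemma~\ref{criterion} is the version for complexes of Quillen's criterion for an equivalence of homotopy categories \cite[Ch.~I, \S4]{Qu67}, \cite[Proposition~1.3.13]{Ho99}. Lemma~\ref{perfect} is the classical test for finite projective dimension, and the idea of applying such a test to categories of singularities is Orlov's \cite{Or06}. We prove both. Our contribution is the observation that Quillen's criterion passes to the fibers unchanged. It relies on $M$ being affine and on the universal cluster being finite and flat over $Y$, and we do not claim to recover the theorem of \cite{BP10} for general kernels.

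\section{Adjoint functors on derived categories}

Let $\As$ be an abelian category with enough projectives, $\Bs$ an abelian category with enough injectives, and $T\colon\As\to\Bs$ a functor with right adjoint $U$. If $P$ is a bounded above complex of projectives and $I$ is a bounded below complex of injectives, then
\begin{equation}\label{adj}
\Hom_{D(\Bs)}(TP,I)=\Hom_{\Kd(\Bs)}(TP,I)\cong\Hom_{\Kd(\As)}(P,UI)=\Hom_{D(\As)}(P,UI),
\end{equation}
where $\Kd$ and $D$ denote homotopy and derived categories. This is the adjunction between $\Ld T$ and $\Rd U$. An object is \emph{$T$-acyclic} if the higher left derived functors of $T$ vanish on it, and \emph{$U$-acyclic} if the higher right derived functors of $U$ do. Recall that $T$ preserves quasi-isomorphisms between bounded above complexes of $T$-acyclic objects, and dually for $U$.

Let $\Cs\subset D(\As)$ and $\Ds\subset D(\Bs)$ be strictly full subcategories, consisting of complexes with bounded cohomology, such that $\Ld T(\Cs)\subset\Ds$ and $\Rd U(\Ds)\subset\Cs$. Given complexes $P$ and $I$, call the pair $(P,I)$ \emph{balanced} if a chain map $TP\to I$ is a quasi-isomorphism exactly when its adjoint $P\to UI$ is one.

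\begin{lem}\label{criterion}
The following are equivalent, where $P$ runs over bounded above complexes in $\Cs$ and $I$ over bounded below complexes in $\Ds$.
\begin{enumerate}
\item[(a)] $\Ld T$ and $\Rd U$ are inverse equivalences between $\Cs$ and $\Ds$.
\item[(b)] $(P,I)$ is balanced whenever $P$ has $T$-acyclic terms and $I$ has $U$-acyclic terms.
\item[(c)] $(P,I)$ is balanced whenever $P$ has projective terms and $I$ has injective terms.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a), and let $P$ and $I$ be as in (b). Choose a projective resolution $P'\to P$ and an injective resolution $I\to I'$. Given a chain map $TP\to I$, the composites
$$
TP'\to TP\to I\to I'\qquad\text{and}\qquad P'\to P\to UI\to UI'
$$
are adjoint, so they correspond under \eqref{adj}. The adjunction of an equivalence matches isomorphisms with isomorphisms, so one composite is a quasi-isomorphism exactly when the other is. The four outer arrows are quasi-isomorphisms by acyclicity. This gives (b), of which (c) is a special case.

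Assume (c). Represent an object of $\Cs$ by a bounded above complex of projectives $P$. Since $TP$ lies in $\Ds$, there is a quasi-isomorphism $TP\to I$ to a bounded below complex of injectives. Its adjoint $P\to UI$ is the unit of \eqref{adj}, and is a quasi-isomorphism by (c). Dually, the counit at $I\in\Ds$ is the adjoint of a projective resolution $P\to UI$, so it too is a quasi-isomorphism.
\end{proof}

\section{Orbifold categories and categories of singularities}

For a quasi-projective scheme $X$ over $\Cx$, we regard the bounded derived category of coherent sheaves $\Dd(X)$ as the full subcategory of $D(\Qcoh X)$ of complexes with bounded coherent cohomology. An object is \emph{perfect} if it is isomorphic to a bounded complex of locally free sheaves of finite rank. The \emph{category of singularities} $\Dd_{\Sg}(X)$ is the quotient of $\Dd(X)$ by the perfect objects. If a finite group $G$ acts on $X$, the same definitions applied to equivariant sheaves give $\Dd^G(X)$ and $\Dd^G_{\Sg}(X)$.

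When $X=\Spec B$, equivariant quasi-coherent sheaves form the category $\Mod^G B$ of equivariant $B$-modules, with morphisms $\Hom_B(-,-)^G$. Taking invariants is exact. Hence the projective objects are the direct summands of the modules $B\otimes V$, with $V$ a representation of $G$, and the finitely generated projective objects are the equivariant locally free sheaves of finite rank.

\begin{lem}\label{perfect}
Let $X$ be affine and $N\in\Dd^G(X)$. Suppose there is an $m_0$ such that $\Hom_{\Dd^G(X)}(N,C[m])=0$ for all $m\geq m_0$ and all equivariant coherent sheaves $C$. Then $N$ is perfect.
\end{lem}

\begin{proof}
Represent $N$ by a bounded above complex $P$ of finitely generated projectives. Take $m\geq m_0$ such that $P$ is exact in degrees below $-m$, and put $C=\coker(P^{-m-1}\to P^{-m})$. Then $N$ is isomorphic to the bounded complex $0\to C\to P^{-m+1}\to\cdots$. The projection $P^{-m}\to C$ is a chain map $P\to C[m]$, which is null-homotopic by hypothesis. A homotopy is a left inverse of $C\to P^{-m+1}$, so $C$ is projective.
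\end{proof}

\section{McKay correspondence for Landau-Ginzburg models}

We adopt the setting of \cite[Section~8]{QV09}. Let $M=\Cx^n=\Spec A$ and let $G\subset\SL(n,\Cx)$ be finite. Let $Y$ be the irreducible component of the Hilbert scheme of $G$-clusters in $M$ that contains the free orbits, and let $\tau\colon Y\to M/G$ be the Hilbert-Chow morphism. The universal cluster $\Zs\subset Y\times M$ has projections $p\colon\Zs\to Y$ and $q\colon\Zs\to M$, and $p$ is finite and flat. Sheaves on $Y$ are given the trivial $G$-action, and $\pi_Y$, $\pi_M$, etc.\ denote projections from a product. Put
$$
\Phi(-)=\Rd\pi_{M*}\big(\Os_{\Zs}^{\vee}[n]\otimes^{\Ld}\pi_Y^*(-)\big),\qquad
\Psi(-)=\big[\Rd\pi_{Y*}\big(\Os_{\Zs}\otimes^{\Ld}\pi_M^*(-)\big)\big]^G,
$$
where $\Os_{\Zs}^\vee$ is the derived dual.

\begin{assum}\label{assum}
The map $\tau$ is a crepant resolution, and $\Phi\colon\Dd(Y)\to\Dd^G(M)$ is an equivalence.
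\end{assum}

Let $f\in A^G$ be non-constant, and let $g$ be its pullback along $\tau$, a non-zero function on the variety $Y$. In \cite{QV09} the action is also required to be free outside the origin, and $f$ to have an isolated critical point. As in \cite{BP10}, these two conditions will not be needed. Let $A_0=A/fA$, let $M_0=\Spec A_0$, and let $Y_0\subset Y$ be the zero scheme of $g$. By the definition of $\tau$ we have $fq=gp$, so $\Zs\subset Y\times_{\Cx}M$, the fiber product of $g$ and $f$. Let $\Gs_0$ be the derived pullback of $\Os_{\Zs}$ from $Y\times_{\Cx}M$ to $Y_0\times M_0$. The functors on the fibers are
\begin{align*}
\Phi_0(-)&=\Rd\pi_{M_0*}\Rd\sHom\big(\Gs_0,\pi_{Y_0}^!(-)\big),\\
\Psi_0(-)&=\big[\Rd\pi_{Y_0*}\big(\Gs_0\otimes^{\Ld}\pi_{M_0}^*(-)\big)\big]^G.
\end{align*}

We begin by rewriting these four definitions. The tautological bundle $\Rs=p_*\Os_{\Zs}$ is locally free on $Y$ and has compatible actions of $A$ and $G$, with $f$ acting as $g$. Define
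\begin{align*}
T&\colon\Mod^G A\to\Qcoh Y, & TN&=[\Rs\otimes_A N]^G,\\
U&\colon\Qcoh Y\to\Mod^G A, & U\Es&=\Hom_Y(\Rs,\Es).
\end{align*}
These functors are adjoint, since
$$
\Hom_Y(TN,\Es)=\Hom_Y(\Rs\otimes_AN,\Es)^G=\Hom_A(N,U\Es)^G.
$$
View $\Mod^G A_0$ and $\Qcoh Y_0$ as the full subcategories of objects annihilated by $f$ and by $g$. Then $T$ and $U$ restrict to an adjoint pair $T_0$, $U_0$ between them. With $\Rs_0=\Rs/g\Rs$, these restrictions are $T_0N=[\Rs_0\otimes_{A_0}N]^G$ and $U_0\Es=\Hom_{Y_0}(\Rs_0,\Es)$.

\begin{lem}\label{translate}
We have $\Psi\cong\Ld T$, $\Phi\cong\Rd U$, $\Psi_0\cong\Ld T_0$ and $\Phi_0\cong\Rd U_0$.
\end{lem}

\begin{proof}
Both $Y\times_{\Cx}M$ and $\Zs$ are flat over $Y$, so $g$ is a non-zero-divisor on both. It cuts out $Y_0\times M_0$ in the first. Hence $\Gs_0$ is the structure sheaf of $\Zs_0=p^{-1}(Y_0)$, whose projection $p_0\colon\Zs_0\to Y_0$ is finite and flat with $p_{0*}\Os_{\Zs_0}=\Rs_0$. As $\pi_{Y_0}$ is affine, $\Psi_0$ sends a bounded above complex of projectives $P$ to $[\Rs_0\otimes_{A_0}P]^G=T_0P$. The same holds for $\Psi$.

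For $\Phi_0$ we use the two defining properties of the twisted inverse image (\cite[Ch.~III]{Ha66}; see \cite{LH09} for the equivariant setting). It is compatible with composition, and for a finite map $h$ it is given by $h_*h^!=\Rd\sHom(h_*\Os,-)$. Applied to the inclusion $\Zs_0\subset Y_0\times M_0$ and to $p_0$, they give
$$
\Rd\Gamma(M_0,\Phi_0\Es)\cong\Rd\Gamma(\Zs_0,p_0^!\Es)\cong\Rd\Hom_{Y_0}(\Rs_0,\Es)=\Rd U_0\Es
$$
as complexes of equivariant $A_0$-modules. Finally, $Y\times M$ is smooth and $\omega_M$ is equivariantly trivial, so $\Os_{\Zs}^\vee[n]\otimes^{\Ld}\pi_Y^*\Es\cong\Rd\sHom(\Os_{\Zs},\pi_Y^!\Es)$. The same computation therefore applies to $\Phi$.
\end{proof}

The next lemma is the only comparison between the fibers and the total spaces that we require.

\begin{lem}\label{acyclic}
Projective objects of $\Mod^G A_0$ are $T$-acyclic, and injective objects of $\Qcoh Y_0$ are $U$-acyclic.
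\end{lem}

\begin{proof}
For the first claim it suffices to treat $A_0\otimes V$. In $\Mod^G A$ it has the projective resolution $f\colon A\otimes V\to A\otimes V$. The functor $T$ turns this into multiplication by $g$ on $[\Rs\otimes V]^G$, which is injective because $\Rs$ is locally free. If $I$ is injective in $\Qcoh Y_0$, then for $i>0$
\[
R^iU(I)=H^i(Y,\Rs^\vee\otimes I)=H^i(Y_0,\Rs_0^\vee\otimes I)=\Ext^i_{Y_0}(\Rs_0,I)=0.\qedhere
\]
\end{proof}

We can now prove the theorem of Quintero V\'elez.

\begin{thm}\label{main}
If Assumption~\ref{assum} holds, then $\Phi_0\colon\Dd(Y_0)\to\Dd^G(M_0)$ and $\Psi_0\colon\Dd^G(M_0)\to\Dd(Y_0)$ are mutually inverse equivalences. They descend to mutually inverse equivalences between $\Dd_{\Sg}(Y_0)$ and $\Dd^G_{\Sg}(M_0)$.
\end{thm}

\begin{proof}
Every object of $\Dd^G(M)$ has a finite resolution by finitely generated projectives, so $\Psi=\Ld T$ maps $\Dd^G(M)$ to $\Dd(Y)$. Being left adjoint to the equivalence $\Phi=\Rd U$, it is inverse to it. Thus $(T,U)$ satisfies condition (a) of Lemma~\ref{criterion}, and hence condition (b).

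Let $P\in\Dd^G(M_0)$ be a bounded above complex of projectives of $\Mod^G A_0$, and let $I\in\Dd(Y_0)$ be a bounded below complex of injectives of $\Qcoh Y_0$. By Lemma~\ref{acyclic}, $T_0P=TP$ also represents $\Psi P$, and $U_0I=UI$ also represents $\Phi I$. These complexes therefore have bounded coherent cohomology, so $\Psi_0$ and $\Phi_0$ do map $\Dd^G(M_0)$ and $\Dd(Y_0)$ to each other. By Lemma~\ref{acyclic} again, condition (b) for $(T,U)$ applies to $(P,I)$ and shows that this pair is balanced. Chain maps, their adjoints and quasi-isomorphisms are the same whether we work on the fibers or on the total spaces. So we have obtained condition (c) for $(T_0,U_0)$, and Lemma~\ref{criterion} gives the first assertion.

For the second it is enough to show that $N\in\Dd^G(M_0)$ is perfect if and only if $\Psi_0N$ is. Then both functors preserve perfect objects, and they pass to the quotients together with the unit and counit. If $N$ is perfect, so is $\Psi_0N$, because $T_0(A_0\otimes V)=[\Rs_0\otimes V]^G$ is locally free of finite rank when $\dim V<\infty$. Conversely, suppose $\Psi_0N$ is represented by a bounded complex $\Es$ of locally free sheaves in degrees $\geq-a$. For any equivariant coherent sheaf $C$ on $M_0$, the complex $\Psi_0C=\Ld T_0C$ has cohomology in degrees $\leq0$, so $\Es^\vee\otimes\Psi_0C$ has cohomology in degrees $\leq a$. By the first assertion and Grothendieck's vanishing theorem,
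$$
\Hom_{\Dd^G(M_0)}(N,C[m])\cong H^m(Y_0,\Es^\vee\otimes\Psi_0C)=0\qquad\text{for }m>a+\dim Y_0.
$$
Lemma~\ref{perfect} shows that $N$ is perfect.
\end{proof}

No finiteness property of the complex $\Gs_0$ on $Y_0\times M_0$ was used to obtain boundedness. This is worth noting, because $\Gs_0$ need not be perfect: for trivial $G$ it is the structure sheaf of the diagonal of the singular scheme $M_0$.

We end with the case in which the assumption is automatic, recovering \cite[Theorem~2.10(1)]{BP10}.

\begin{cor}
Let $n=2$ or $3$. For every finite $G\subset\SL(n,\Cx)$ and every non-constant invariant polynomial $f$, the Landau-Ginzburg model $(Y,g)$ and the Landau-Ginzburg orbifold $(M,f)$ have equivalent categories of D-branes: $\Dd_{\Sg}(Y_0)\cong\Dd^G_{\Sg}(M_0)$.
\end{cor}

\begin{proof}
By \cite{BKR01}, $\tau$ is a crepant resolution and $\Rd q_*p^*\colon\Dd(Y)\to\Dd^G(M)$ is an equivalence. Conjugating this functor by Grothendieck duality on $Y$ and on $M$ gives $\Rd q_*p^!\cong\Phi$. So Assumption~\ref{assum} holds and Theorem~\ref{main} applies.
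\end{proof}

\begin{thebibliography}{BKR01}

\bibitem[BP10]{BP10} V.~Baranovsky and J.~Pecharich, \emph{On equivalences of derived and singular categories}, Cent. Eur. J. Math. \textbf{8} (2010), 1--14; arXiv:0907.3717.

\bibitem[Bo19]{Bo19} M.~Booth, \emph{The derived contraction algebra}, arXiv:1903.12156.

\bibitem[BKR01]{BKR01} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[Ch02]{Ch02} J.-C.~Chen, \emph{Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities}, J. Differential Geom. \textbf{61} (2002), 227--261.

\bibitem[GL26]{GL26} E.~Guisado Villalgordo and P.~Lank, \emph{Relative Fourier--Mukai theory for algebraic spaces}, arXiv:2609.01298.

\bibitem[Ha66]{Ha66} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

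\bibitem[HV07]{HV07} L.~Hille and M.~Van den Bergh, \emph{Fourier-Mukai transforms}, in Handbook of tilting theory, London Math. Soc. Lecture Note Ser. 332, Cambridge Univ. Press, 2007.

\bibitem[Hi17]{Hi17} Y.~Hirano, \emph{Equivalences of derived factorization categories of gauged Landau-Ginzburg models}, Adv. Math. \textbf{306} (2017); arXiv:1506.00177.

\bibitem[Ho99]{Ho99} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[Io22]{Io22} A.~Ionov, \emph{McKay correspondence and orbifold equivalence}, arXiv:2202.12135.

\bibitem[KV00]{KV00} M.~Kapranov and E.~Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. \textbf{316} (2000), 565--576.

\bibitem[Ka15]{Ka15} J.~Karmazyn, \emph{Deformations of algebras defined by tilting bundles}, arXiv:1505.04049.

\bibitem[Ku06]{Ku06} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. \textbf{70} (2006), 447--547.

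\bibitem[LH09]{LH09} J.~Lipman and M.~Hashimoto, \emph{Foundations of Grothendieck duality for diagrams of schemes}, Lecture Notes in Math. 1960, Springer, 2009.

\bibitem[Me05]{Me05} S.~Mehrotra, \emph{Triangulated categories of singularities, matrix factorizations and LG-models}, Ph.D. thesis, University of Pennsylvania, 2005.

\bibitem[OT19]{OT19} C.~Okonek and A.~Teleman, \emph{Graded tilting for gauged Landau-Ginzburg models and geometric applications}, arXiv:1907.10099.

\bibitem[Or04]{Or04} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

\bibitem[Or06]{Or06} D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau-Ginzburg models}, Sb. Math. \textbf{197} (2006); arXiv:math/0503630.

\bibitem[Qu67]{Qu67} D.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

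\bibitem[QV09]{QV09} A.~Quintero V\'elez, \emph{McKay correspondence for Landau-Ginzburg models}, Commun. Number Theory Phys. \textbf{3} (2009), 173--208; arXiv:0711.4774.

\end{thebibliography}

\end{document}
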